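\documentclass[oneside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Invariant sets near normal surface singularities]{Invariant sets of holomorphic foliations near arbitrary normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any point of a normal complex surface carrying a holomorphic foliation. A closed invariant set which accumulates at $p$, and is not a neighborhood of $p$, contains a separatrix or a smooth invariant real hypersurface accumulating at $p$. The hypersurface cannot always be taken real analytic.
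\end{abstract}

\maketitle

Let $\F$ be a holomorphic foliation by curves on a normal complex surface $V$, and let $p\in V$. Our questions are local, so we assume that $V$ and $\F$ are regular outside $p$. A set is \emph{invariant} if its part outside $p$ is a union of leaves, and it \emph{accumulates at} $p$ if $p$ lies in the closure of this part. A \emph{separatrix} is an invariant irreducible germ of analytic curve at $p$. If the resolution graph of $V$ at $p$ is a tree, separatrices exist \cite{CS,Camacho}, and Camacho and Rosas \cite{CR} proved that every closed invariant set accumulating at $p$ contains a separatrix or a nodal separator. Both statements can fail when the graph has cycles \cite{Camacho}. The earlier results known to us for such surfaces concern the existence of a separatrix: Guillot \cite{Guillot} treats complete vector fields, and Santos \cite{Santos} treats foliations with $\mathbb{Q}$-Gorenstein normal sheaf and no saddle-nodes. Here we study closed invariant sets with no hypothesis on the graph or on the foliation.

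Fix a resolution $\pi:M\to V$ of $\F$ and identify $M\setminus D$ with $V\setminus\{p\}$, where $D=\pi^{-1}(p)$. The curve $D$ is connected, with smooth components crossing normally at the \emph{corners}. Each component is invariant or everywhere transverse to the foliation (\emph{dicritical}). Each singularity on $D$ has a quotient of eigenvalues $\lambda\notin\mathbb{Q}_{>0}$. It is called \emph{hyperbolic}, a \emph{saddle}, a \emph{node} or a \emph{saddle-node} according as $\lambda$ is non-real, negative, positive or zero. A saddle-node has a \emph{strong} separatrix, tangent to the nonzero eigendirection, and possibly a second one, its \emph{central manifold}. In linearizing coordinates at a node the sets $|y|=c|x|^{\lambda}$, $c>0$, are invariant. Their images, regarded as germs at $p$, are the \emph{nodal separators} \cite{MM}.

An \emph{invariant hypersurface at} $p$ is a connected, injectively immersed, real three dimensional submanifold of $U\setminus\{p\}$, for some neighborhood $U$ of $p$, which is invariant by $\F|_U$ and accumulates at $p$. Nodal separators give examples.

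\begin{thm}\label{main}
Let $\I$ be a closed invariant set which accumulates at $p$ and is not a neighborhood of $p$. Then $\I$ contains a separatrix or an invariant hypersurface at $p$ of class $C^{\infty}$.
\end{thm}

Cycles in the graph produce two new kinds of hypersurfaces. We say that $\F$ is of \emph{cusp type} if there are $\mu>1$ and a first integral $\Theta:U\setminus\{p\}\to\RR/(\log\mu)\ZZ$ which, in suitable holomorphic coordinates at each point of $D$, has the form
\[
\Theta=\log\bigl(-a\log|x|-b\log|y|\bigr).
\]
Here either $a,b>0$ and $D=\{xy=0\}$, or $a=0<b$ and $D=\{y=0\}$. Such a foliation is locally $a\,dx/x+b\,dy/y=0$, so it has no separatrix at $p$. The fibers of $\Theta$ are closed real analytic Levi-flat hypersurfaces.

A \emph{chain} is a sequence of invariant components $P_0,\dots,P_n$ together with corners $q_j$ at which $P_{j-1}$ crosses $P_j$. It is \emph{closed} if $P_n=P_0$. A \emph{saddle-node cycle} is a closed chain in which each $q_j$ is a saddle or a saddle-node with strong separatrix in $P_j$, the second case occurring at least once.

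\begin{thm}\label{structure}
Let $\I$ be a closed invariant set which accumulates at $p$ and contains no separatrix and no nodal separator. Then the dual graph of $D$ is not a tree, and one of the following holds:
\begin{enumerate}
\item $\I$ is a neighborhood of $p$.
\item $\F$ is of cusp type and $\I=\Theta^{-1}(Z)\cup\{p\}$ near $p$, for a closed subset $Z$ of the circle.
\item There is a saddle-node cycle. The boundary of $\I$ has Hausdorff dimension four in every neighborhood of $p$, and contains an invariant hypersurface at $p$ of class $C^\infty$.
\end{enumerate}
\end{thm}

For trees this is Theorem 1 of \cite{CR}. It also gives the following extension of Theorem 2 of \cite{CR}.

\begin{thm}\label{saturation}
Assume that the resolution has no dicritical components, no nodes and no saddle-node cycles, and that $\F$ has a separatrix at $p$. Cut each separatrix by a transverse disc at a point other than $p$. Then the leaves meeting these discs cover a punctured neighborhood of $p$.
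\end{thm}

\begin{rem}
The examples of Section \ref{examples} show that these statements are sharp. All three cases of Theorem \ref{structure} occur. Theorem \ref{main} is false for neighborhoods of $p$, and in general its hypersurface can be taken neither real analytic nor closed in $U\setminus\{p\}$. Theorem \ref{saturation} is false if saddle-node cycles are allowed.
\end{rem}

The proofs use the return map of a closed chain, in a logarithmic coordinate $w$. If it is close to $w\mapsto\mu w$, we renormalize to obtain a flow preserving $\I$, an idea familiar from \cite{Nakai,LR}. (Return maps of complex saddle loops are studied in \cite{PRT}.) Along a saddle-node cycle it is close to $w\mapsto\log w$. There we adapt the construction of hairs for exponential maps \cite{DK}, which are smooth by \cite{Viana}, and the dimension estimate of McMullen \cite{McMullen}. The main additional point is that holonomy cannot make a hair cross itself (Lemma \ref{nocross}).

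\section{Blocks of the divisor and their multipliers}

Call a set \emph{exotic} if it satisfies the hypotheses of Theorem \ref{structure}. Given an exotic set $\I$, let $A$ be the set of points of $D$ in the closure of $\I\setminus\{p\}$. It is not empty, since $\pi$ is proper.

\begin{lem}\label{support}
The set $A$ is a union of invariant components. It meets no dicritical component and contains no node. It contains both local separatrices of each of its saddles and hyperbolic points, and the strong separatrix of each of its saddle-nodes.
\end{lem}

\begin{proof}
Near a dicritical component, every point outside $D$ lies on a separatrix. Near a node, every such point lies on a separatrix or on a leaf dense in a nodal separator. This gives the second assertion.

Suppose that points outside the local separatrices converge to a singularity. By \cite[Lemmas 14 and 15]{CR}, the closure of the union of their leaves contains both separatrices if the singularity is a saddle or is hyperbolic, and the strong one if it is a saddle-node. Since $\I$ is exotic, the separatrices so obtained lie in $D$, hence in $A$. Finally, the closure of $\I\setminus\{p\}$ in $M$ is invariant, so it contains every invariant component that it meets at a regular point of the foliation.
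\end{proof}

\begin{defn}
Two components of $A$ belong to the same \emph{block} if they are joined by a chain without saddle-nodes. The \emph{multiplier} of such a chain is
\[
\prod_{j=1}^n\frac{-1}{\CS(P_{j-1},q_j)},
\]
where $\CS$ is the Camacho--Sad index. An \emph{exit} of a block is a saddle-node whose central manifold lies in the block.
\end{defn}

By Lemma \ref{support}, the strong separatrix of an exit lies in a block, possibly the same one. The multipliers of closed chains form the residual representation of \cite{Santos}, and the next lemma is a variant of the index argument used there and in \cite{Camacho}.

\begin{lem}\label{multiplier}
A block without exits contains a closed chain whose multiplier has modulus greater than one.
\end{lem}

\begin{proof}
Reversing a chain inverts its multiplier, so otherwise all closed chains have multipliers of modulus one. Then there are numbers $a_P>0$, indexed by the components of the block, with $|\CS(P,q)|=a_Q/a_P$ at each corner $q\in P\cap Q$ of the block. The other singularities on $P$ are saddle-nodes with strong separatrix in $P$, and have index zero. The index formula \cite{CS} gives
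\[
P\cdot P=\sum_q\CS(P,q)\ge-\sum_{Q\ne P}\frac{a_Q}{a_P}\,P\cdot Q .
\]
Thus $E=\sum a_QQ$ satisfies $E\cdot P\ge0$ for all $P$ in the block, and $E\cdot E\ge0$. But the intersection matrix of $D$ is negative definite \cite{Mumford}.
\end{proof}

\section{Transition maps}

We write $\DD(w,r)$ for the open disc with center $w$ and radius $r$, and
\[
H_R=\{\re w>R\},\qquad S_{N,R}=\{w\in H_R:|\im w|<N\re w\}.
\]
A \emph{transversal} is a small disc $\Sigma$ cutting an invariant component transversely at a regular point of $D$ and of the foliation, with a coordinate $z$ centered there. We put $z=e^{-w}$, so that $w$ ranges over a half-plane. The \emph{trace} of a closed invariant set is the set $K$ of those $w$ for which $e^{-w}$ belongs to it. The trace is closed and $2\pi i$-periodic. It is nowhere dense if the set is. If the component lies in $A$, the trace of $\I$ has points of arbitrarily large real part.

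A \emph{transition} from $\Sigma$ to $\Sigma'$ is a holomorphic map $f$ such that $e^{-w}\in\Sigma$ and $e^{-f(w)}\in\Sigma'$ always lie on the same leaf. The traces then satisfy $w\in K\Leftrightarrow f(w)\in K'$.

We call $f$ \emph{almost affine with multiplier} $\mu>0$ if there are $c\in\CC$ and $\kappa>0$ such that, for every $N$, it is defined on some $S_{N,R}$ and satisfies there
\[
f(w)=\mu w+c+O(e^{-\kappa\re w}).
\]
By the Cauchy estimates and Rouch\'e's theorem, these maps can be composed and inverted after increasing $R$. The holonomy of a path in an invariant component, with any branch of the logarithm, is an almost affine transition with multiplier one.

\subsection{Passing a corner}

\begin{lem}\label{corner}
Let $q\in P\cap Q$ be a corner of two invariant components and $\lambda=\CS(P,q)$. There is a transition $f$ from a transversal of $P$ to one of $Q$ as follows.
\begin{enumerate}
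\item If $q$ is hyperbolic, $f(w)=-w/\lambda$ on the nonempty sector where $\re w>0$ and $\re(-w/\lambda)>0$.
\item If $q$ is a saddle, $f$ is almost affine with multiplier $-1/\lambda$.
\item If $q$ is a saddle-node with strong separatrix in $Q$, then $f$ is defined on a whole half-plane $H_R$. For some integer $k\ge1$ we have $f(w)=\frac1k\log w+O(|w|^{-1/2})$, and $wf'(w)\to1/k$ uniformly as $\re w\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the classical normal forms \cite{MaMo,MR}, with $P=\{y=0\}$ and $Q=\{x=0\}$. They are
\[
\frac{dy}{y}=\lambda\bigl(1+xy\,b(x,y)\bigr)\frac{dx}{x}
\quad\text{and}\quad
\frac{dy}{y}=-\Bigl(\frac{k}{x^{k+1}}-\frac{\lambda}{x}+b(x,y)\Bigr)dx,
\]
the first in cases (1) and (2), with $b=0$ in case (1), and the second in case (3). After rescaling, $b$ is bounded on $|x|<\epsilon$, $|y|<e^2$, where $\epsilon>1$ in cases (1) and (2). Put $x=e^{-X}$, $y=e^{-Y}$. In case (1), the segment from $(X,Y)=(0,w)$ to $(-w/\lambda,0)$ lies in a leaf.

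In case (2), put $\tau=-\lambda X$ and $\tau_0=0$. In case (3), put $\tau=e^{kX}-\lambda X$ and let $\tau_0$ be a large real number. On a half-plane this last function has an inverse branch with
\begin{equation}\label{branch}
X(\tau)=\tfrac1k\log\tau+O(|\tau|^{-1}\log|\tau|),\qquad X'(\tau)\sim1/(k\tau).
\end{equation}
In both cases the leaves satisfy $dY/d\tau=-1+\beta$, where $\beta=O(|xy|)$ in case (2) and $\beta=O(|\tau|^{-1-1/k})$ in case (3).

Continue the solution with $Y(\tau_0)=w$ along the segment $[\tau_0,\tau_0+w]$, and then over the closed unit disc around $\tau_0+w$. Write $Y=\tau_0+w-\tau+\eta$, so that $d\eta=\beta\,d\tau$. As long as $|\eta|\le1/2$, the solution stays in the chart. In case (2) we then have $|xy|=O(e^{-\kappa\re w})$ with $\kappa=\min(1,1/|\lambda|)$, so $\eta=O(|w|e^{-\kappa\re w})$. In case (3) we have $|\tau_0+sw|^2\ge\tau_0^2+s^2|w|^2$ for $s\ge0$ and $w\in H_0$, so $\eta=O(\tau_0^{-1/k})$.

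Hence the continuation exists, with $|\eta|<1/2$, for $w\in S_{N,R}$ with $R$ large in case (2), and for all $w\in H_0$ in case (3). By Rouch\'e's theorem $Y$ has a unique zero $\theta(w)$ in the disc. It is holomorphic in $w$, and $|\theta(w)-\tau_0-w|\le\sup|\eta|$. The map $f=X\circ\theta$ has the stated properties. In case (3) we use \eqref{branch} and the Cauchy estimate $\theta'(w)=1+O(1/\re w)$.
\end{proof}

The paths in this proof stay in any given neighborhood of $D$ when $\re w$ is large (within a closed subsector in case (1)). So the lemma survives shrinking $V$. We call \emph{admissible} the compositions of holonomies along invariant components, of saddle transitions in any coordinates as above, and of their inverses. They are almost affine.

\subsection{Limit sets}

We use local Hausdorff convergence of closed subsets of $\CC$, allowing the empty set, so that every sequence has a convergent subsequence. Let $\I$ be exotic, and let $K$ be its trace on a transversal of $P\subset A$. Denote by $\LL_P$ the family of all limits of sequences $K-w_n$ with $\re w_n\to\infty$.

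\begin{lem}\label{limits}
The family $\LL_P$ does not depend on the transversal. If a chain with multiplier $\mu$ goes from $P$ to $Q$ within a block, then $\LL_Q=\mu\LL_P$.
\end{lem}

\begin{proof}
Let $f$ be a holonomy, or a map from Lemma \ref{corner}(1) or (2), with multiplier $\mu$. Adding multiples of $2\pi i$, we may assume that $w_n$ stays at bounded distance from a ray interior to the sector where $f$ is defined. Then $\re f(w_n)\to\infty$, and $f(w_n+v)-f(w_n)\to\mu v$ locally uniformly in $v$. So $K'-f(w_n)$ tends to $\mu\lim(K-w_n)$. The inverse map gives the opposite inclusion.
\end{proof}

\begin{lem}\label{lattice}
Suppose that $\I$ is nowhere dense, and that the holonomy group of $P\subset A$ contains a germ $h$ with $|h'(0)|\ne1$. Then all members of $\LL_P$ are nowhere dense, and $\mu\LL_P=\LL_P$ implies $|\mu|=1$.
\end{lem}

\begin{proof}
In a coordinate linearizing $h$, the trace coincides on a half-plane with a closed set $\hat K$ invariant by a lattice. This set is nonempty and nowhere dense, and $\LL_P$ consists of its translates. Its group of periods $\Lambda$ is closed and different from $\CC$, so it is a lattice or a family of equidistant parallel lines. If $\mu\LL_P=\LL_P$, then $\mu\Lambda=\Lambda$. Comparing the least distance between connected components gives $|\mu|=1$.
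\end{proof}

Such a germ $h$ exists whenever $P$ carries a hyperbolic singularity.

\section{Blocks without exits}

\begin{prop}\label{cusp}
Suppose that a nowhere dense exotic set $\I$ has a block without exits. Then $\F$ is of cusp type, and $\Theta$ can be chosen with the following properties, for every small neighborhood $U$ of $p$.
\begin{enumerate}
\item Every closed set invariant by $\F|_U$ coincides in a punctured neighborhood of $p$ with $\Theta^{-1}(Z)$, for some closed set $Z$.
\item Every fiber of $\Theta$ in $U$ has a connected component accumulating at $p$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{multiplier}, \ref{limits} and \ref{lattice}, the block has no hyperbolic singularity. So the chain of Lemma \ref{multiplier} gives an admissible map $g$, from a transversal $\Sigma$ to itself, with multiplier $\mu>1$. Multiplying $z$ by a constant, we may assume that $g(w)=\mu w+O(e^{-\kappa\re w})$.

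\emph{Step 1. Traces are unions of vertical segments.} As in B\"ottcher's theorem, put $\phi_n=\mu^{-n}g^n$. For $w\in S_{N,R}$ with $R$ large, induction gives
\[
|\phi_n(w)-w|<1,\qquad|\phi_{n+1}(w)-\phi_n(w)|\le C\mu^{-n}e^{-\kappa\re w}.
\]
So $\phi=\lim\phi_n$ is almost affine, $\phi(w)-w\to0$ in every sector, and $\phi\circ g=\mu\phi$.

Let $K$ be the trace of any closed invariant set, read in the coordinate $\zeta=\phi(w)$ on $S=S_{1,R}$, with $R$ large. Then $\zeta\in K$ if and only if $\mu\zeta\in K$. Suppose that $\zeta\in K$ and $\zeta+is\in S$, with $s$ real. Choose integers $l_n$ with $2\pi l_n\mu^{-n}\to s$. The points
\[
\mu^{-n}\phi\bigl(\phi^{-1}(\mu^n\zeta)+2\pi il_n\bigr)
\]
belong to $K$ for large $n$, and tend to $\zeta+is$. Therefore
\begin{equation}\label{vertical}
K=\{\zeta\in S:\re\zeta\in W\}
\end{equation}
for a closed set $W\subset(R,\infty)$. In Steps 2 and 3, $W$ is the set associated with $\I$. It is unbounded and nowhere dense.

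\emph{Step 2. Admissible maps from $\Sigma$ to itself are affine in $\zeta$.} Let $h$ be such a map, restricted to a half-strip $\re\zeta>R'$, $|\im\zeta|<1$, with $R'$ large. On a vertical segment over a point of $W$, the function $\re h$ takes values in $W$ and so is constant. Hence $h'$ is real on this segment. Repeated Schwarz reflection in two such segments shows that $h'$ has a real period. Since $h'$ has a limit at infinity, it is constant.

For the map $w\mapsto w+2\pi i$ this gives $\phi(w+2\pi i)=\phi(w)+2\pi i$. So $e^{-\phi}$ is a holomorphic coordinate on $\Sigma$, which we take as $z$ from now on.

\emph{Step 3. The action on real parts.} An admissible map $w\mapsto mw+c$ of $\Sigma$ induces the map $s\mapsto ms+\re c$, which preserves the germ of $W$ at $+\infty$. Let $\Gamma$ be the group of these real maps. Multiplying a gap of $W$ by powers of $\mu$ gives arbitrarily long gaps, so $\Gamma$ contains no nontrivial translation. Its commutators are translations, so all its elements commute with $s\mapsto\mu s$. Thus $\Gamma$ is a subgroup of the multiplicative group $\RR_{>0}$.

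On a half-line, $\log W$ coincides with a closed set of period $\log\mu$. This set is nonempty, nowhere dense and invariant by $\log\Gamma$. Hence $\Gamma=\mu_0^{\ZZ}$ for some $\mu_0>1$.

\emph{Step 4. The first integral.} For each transversal $\Sigma'$ of the block, choose an admissible map $f$ from $\Sigma'$ to $\Sigma$, and let $m$ be its multiplier. Step 2 gives $f(w+2\pi i)=f(w)+2\pi im$, so $z'=e^{-f/m}$ is a coordinate on $\Sigma'$. Put
\[
u_{\Sigma'}=\re f=-m\log|z'|.
\]
By Step 3, admissible maps respect these functions up to factors in $\Gamma$. In particular, the holonomy group acts on $z'$ by rotations.

The holonomy of the strong separatrix of a saddle-node is tangent to the identity and different from it \cite{MR}. So the block contains no saddle-node. By Lemma \ref{support} it meets no other component of $D$, and hence is all of $D$.

Near a regular point of $D$, extend $u_{\Sigma'}$ along the plaques. A saddle with linearizable holonomy is linearizable \cite{MaMo}. So at a corner there are coordinates with multivalued first integral $yx^{\alpha}$, $\alpha>0$. On $\Sigma'=\{x=1\}$ write $z'=y\,v(y)$. The holonomy is linear in both $y$ and $z'$, so $v(e^{2\pi i\alpha}y)=v(y)$. Hence $\tilde y=y\,v(yx^\alpha)$ is holomorphic, and
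\[
u=-m\alpha\log|x|-m\log|\tilde y|
\]
is a first integral extending $u_{\Sigma'}$. On the transversals of both local separatrices it agrees with the functions already defined, up to factors in $\Gamma$. So the functions $\log u$ glue, modulo $\log\mu_0$, to a first integral $\Theta$ of the required form.

For (1), note that the set $W$ in \eqref{vertical} is always invariant by $\Gamma$ near $+\infty$. So the given invariant set coincides with some $\Theta^{-1}(Z)$ near the center of $\Sigma$. By admissible maps, the same holds on every transversal. Near any point of $D$, the leaves outside $D$ meet a fixed transversal close to its center, as the local forms show. Compactness of $D$ now gives (1). A fiber of $\Theta$ cuts $\Sigma$ in circles $\{u_\Sigma=\mu_0^js\}$, and for large $j$ consecutive circles are joined by leaves in $U$. This gives (2).
\end{proof}

\section{Saddle-node cycles}

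\begin{prop}\label{cycle}
Let $\I$ be a nowhere dense exotic set all of whose blocks have exits. Then there is a saddle-node cycle, $\I$ contains an invariant hypersurface at $p$ of class $C^\infty$, and $\I$ has Hausdorff dimension four in every neighborhood of $p$.
\end{prop}

The proof occupies this section. Following exits, we find a periodic sequence of blocks $B_j$, $j\in\ZZ$, and of exits $q_j$ of $B_j$ with strong separatrix in $B_{j-1}$. Let $L_j$ be the transition of Lemma \ref{corner}(3) at $q_j$. It goes from a transversal $\Sigma_j$ of $B_j$ to a transversal $\Sigma_j'$ of $B_{j-1}$. Let $K_j$ and $K'_j$ be the traces of $\I$. All choices are periodic in $j$.

\begin{lem}\label{coarse}
There are $C$ and $R$ such that
\begin{equation}\label{dense}
\dist(w,K_j)\le C\qquad\text{for all }w\in H_R\text{ and all }j.
\end{equation}
Moreover, the blocks $B_j$ contain no hyperbolic singularity.
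\end{lem}

\begin{proof}
Take $w\in K_j$ in the domain of $L_j$. The points $L_j(w+2\pi in)$ lie in $K_j'$, and their real parts tend to infinity with increments tending to zero. As $K'_j$ is periodic, none of its limit sets is empty. By Lemma \ref{limits} the same holds for $K_{j-1}$, which is equivalent to \eqref{dense}.

For $|v|<1/k$ we have $L_j(e^{k(n+v)}+O(1))=n+v+o(1)$ as $n\to\infty$. So, by \eqref{dense}, every limit of $K_j'-n$ contains a disc. The second assertion follows from Lemmas \ref{limits} and \ref{lattice}.
\end{proof}

Thus the $q_j$ lie on a saddle-node cycle. Composing $L_{j+1}$ with an admissible map, we get a transition $F_j$ from $\Sigma_{j+1}$ to $\Sigma_j$, defined on a half-plane. It satisfies $F_j(w)=a_j\log w+c_j+O(|w|^{-\kappa})$ and $wF_j'(w)\to a_j$ as $\re w\to\infty$, with $a_j>0$.

On $\Sigma_j$, substitute $a_jw+c_j+a_j\log a_{j+1}$ for $w$. The period of $K_j$ becomes $i\omega_j$, where $\omega_j=2\pi/a_j$. For suitable $C$, $R\ge10$ and $0<\kappa\le1$, we now have \eqref{dense} and
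\begin{equation}\label{log}
|F_j(w)-\log w|\le|w|^{-\kappa},\qquad|wF_j'(w)-1|\le\tfrac12\qquad(w\in H_R).
\end{equation}
In particular $|F_j'|\le1/2$. Each $F_j$ is injective, because the derivative of $v\mapsto F_j(e^v)$ has positive real part on the convex domain $\log H_R$.

\subsection{Hairs}

Let $T$ be large compared with $R$ and $C$. For $t\ge T$ put
\[
t_0=t,\qquad t_{n+1}=e^{t_n},\qquad d_n=\frac1{t_1\cdots t_n},\qquad\Delta_n=\DD(t_n,t_n/2).
\]
The logarithm and the maps $F_j$ send $\Delta_{n+1}$ into $\DD(t_n,2)\subset\Delta_n$. So $G_n=F_0\circ\dots\circ F_{n-1}$ is univalent on $\Delta_n$, with $|G_n'|\le2^{-n}$.

\begin{lem}\label{hair}
Assume \eqref{log}. If $T$ is large, there are $C^\infty$ curves $\gamma_j:[T,\infty)\to H_R$ with
\[
F_j(\gamma_{j+1}(e^t))=\gamma_j(t),\qquad|\gamma_j(t)-t|\le1,\qquad|\gamma_j'(t)-1|\le\tfrac12,
\]
and $\gamma_j(t)-t\to0$ as $t\to\infty$. If \eqref{dense} also holds, then $\gamma_j$ lies in $K_j$.
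\end{lem}

\begin{proof}
We define $\gamma_0(t)=\lim G_n(t_n)$, and the other curves by shifting indices. By Koebe's one-quarter theorem, the image of $\Delta_{n+1}$ under the $(n+1)$-st iterate of the logarithm contains $\DD(t,d_n/8)$. So the function $G_{n+1}(t_{n+1})-G_n(t_n)$ of $t$ extends holomorphically to this disc. There it equals $G_n(F_n(w))-G_n(\log w)$ with $w\in\Delta_{n+1}$, and its modulus is at most $(t_{n+1}/2)^{-\kappa}$.

By induction $1/d_n\le t_n^2$. Hence the $r$-th derivative of this function at $t$ has modulus at most
\[
2^{\kappa}\,r!\,8^r\,t_n^{2r}e^{-\kappa t_n}.
\]
Since $t_n\ge t+n$, the sum over $n\ge0$ converges uniformly and tends to zero as $t\to\infty$, for each $r\ge0$. This proves the first assertion. By \eqref{dense} there is $w_n\in K_n$ with $|w_n-t_n|\le C$. Then $G_n(w_n)\in K_0$ tends to $\gamma_0(t)$.
\end{proof}

We write $\gamma=\gamma_0$. Since $\re\gamma$ is increasing, $\gamma$ projects to an embedded curve in $\Sigma_0$ which tends to the center.

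\begin{defn}
A compact set $\delta\subset K_0$ is \emph{thick} if, given $z^\nu\in\delta$ and positive numbers $r_\nu\to0$, there is $c>0$ such that along a subsequence
\[
\sup\{\dist(z,K_0):z\in\DD(z^\nu,cr_\nu)\}=o(r_\nu).
\]
\end{defn}

The image of a thick set under a univalent transition from $\Sigma_0$ to itself, defined near the set, is thick.

\begin{lem}\label{thick}
Compact subarcs of $\gamma$ are thick.
\end{lem}

\begin{proof}
On $\Delta_n$ we have $|F'_{n-1}|\asymp1/t_n$. On $\DD(t_j,2)$, \eqref{log} and the Cauchy estimates give $|F_{j-1}'|=t_j^{-1}(1+O(t_j^{-\kappa}))$. Hence $|G_n'|\asymp d_n$ on $\Delta_n$, uniformly in $n$ and $t$. Apply Koebe's theorem and \eqref{dense} to $G_{n+1}$ on the disc with center $\gamma_{n+1}(t_{n+1})$ and radius $t_{n+1}/4$. We get constants $c_0,C_0>0$ with
\begin{equation}\label{scales}
\dist(z,K_0)\le C_0d_{n+1}\qquad\text{for }z\in\DD(\gamma(t),c_0d_n).
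\end{equation}
Given $z^\nu=\gamma(t)$ and $r_\nu$, where $t$ depends on $\nu$ and stays bounded, choose $n$ with $d_{n+1}<r_\nu\le d_n$. Then $n\to\infty$. If $r_\nu/d_{n+1}$ is unbounded, use \eqref{scales} along a subsequence. If it is bounded, use \eqref{scales} with $n+1$ in place of $n$, noting that $d_{n+2}/d_{n+1}\to0$.
\end{proof}

\begin{lem}\label{nocross}
Put $a=T+10$. A thick arc $\delta$ passing through $\gamma(t)$, with $t>a+1$, is contained in $\gamma$ near this point.
\end{lem}

\begin{proof}
Let $\Omega_n$ be the set of points $z$ for which there are $z=z_0,z_1,\dots,z_n$, all of real part at least $a$, with $z_j=F_j(z_{j+1})$. The $z_j$ are determined by $z$. The set $\Omega_n$ is closed, because $|z_{j+1}|\le\exp(\re z_j+1)$. The subset $\Omega_n'$ where all the real parts exceed $a$ is open, and contains $\gamma(t)$.

We claim that, for some $n_0$, no point of $\delta\cap\Omega_n$ with $n>n_0$ has $\re z_n=a$. Otherwise take such points $z^\nu$, with $n=n_\nu\to\infty$. The map $G_n$ is univalent on $\DD(z^\nu_n,1)$, and $r_\nu=|G_n'(z_n^\nu)|\le2^{-n}$. After passing to a subsequence, the maps
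\[
v\mapsto\bigl(G_n(z^\nu_n+v)-z^\nu\bigr)/r_\nu
\]
converge to a univalent map of the unit disc fixing $0$. We may also assume that $n$ is congruent to a fixed $j$ modulo the period of the sequence, and that $z_n^\nu$ converges modulo $i\omega_j\ZZ$. Thickness gives $\dist(z_n^\nu+v,K_j)\to0$ for all small $v$, along a further subsequence. So $K_j$ contains a disc. This is impossible, since $\I$ is nowhere dense, and the claim is proved.

Shorten $\delta$ around $\gamma(t)$ so that $\delta\subset\Omega'_{n_0}$. If $\delta\subset\Omega_n'$ with $n\ge n_0$, the claim shows that $\delta\cap\Omega_{n+1}=\delta\cap\Omega_{n+1}'$. This set is nonempty, open and closed in $\delta$, so it is all of $\delta$. Thus each $z\in\delta$ has an infinite sequence $(z_n)$.

By \eqref{log} we have $|\im z_n|<3$, so $z_n$ is within distance $4$ of $\gamma_n$. Suppose that $|z_{j+1}-\gamma_{j+1}(s)|\le\epsilon\le4$. Then $z_j$ is within $\epsilon/2$ of $F_j(\gamma_{j+1}(s))$, which is within $2$ of $\log s$. Hence $\log s\ge a-4>T$, and $|z_j-\gamma_j(\log s)|\le\epsilon/2$. It follows that $\dist(z,\gamma)\le4\cdot2^{-n}$ for every $n$, so $z$ lies on $\gamma$.
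\end{proof}

\subsection{Proof of Proposition \ref{cycle}}

Let $\mathcal H\subset\I$ be the union of the leaves through the points of $\Sigma_0$ given by $\gamma(t)$, $t>a+1$. Transport a short open subarc of this curve by holonomy to the transverse factor of a flow box, and call the union of the plaques over it a \emph{sheet}. The sheets are $C^\infty$ hypersurfaces, and their union is $\mathcal H$.

A point common to two sheets gives a holonomy germ of $\Sigma_0$ sending a point of $\gamma$ to a point of $\gamma$. By Lemmas \ref{thick} and \ref{nocross}, this germ sends $\gamma$ locally onto $\gamma$. So the two sheets agree near their common point. Hence the sheets form an atlas, for which $\mathcal H$ is a connected injectively immersed manifold. It is invariant and accumulates at $p$.

For the dimension we use \cite[Proposition 2.2]{McMullen}, in the following form. Let $E_0\supset E_1\supset\cdots$ be plane sets, each a finite union of disjoint compact pieces of positive area. Suppose that $E_{n+1}$ fills at least a fixed positive proportion of the area of each piece of $E_n$, and that the pieces of $E_n$ have diameter at most $\epsilon_n$, where $\epsilon_n^{1/n}\to0$. Then $\bigcap E_n$ has Hausdorff dimension two.

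Put $\rho=\frac13\min_j\min(1,\omega_j)$ and let $m_*$ be large. A \emph{cell of level} $n$ is a closed disc $Q$ of radius $\rho$ centered at $m+i\omega_nl$, with $m,l\in\ZZ$ and $m\ge m_*$. It contains the point $\gamma_n(m)+i\omega_nl$ of $K_n$. The transition $f_Q=F_n+i\omega_nl$ sends $\DD(e^m,\rho e^m/4)$ into $Q$, with $|f_Q'|\asymp e^{-m}$. Call the cells of level $n+1$ inside this disc the \emph{children} of $Q$. Their number is comparable to $e^{2m}$, so their images fill at least a fixed proportion of $Q$.

Fix a cell $Q_0$ of level $0$. The pieces of $E_n$ are the sets $f_{Q_0}\circ\dots\circ f_{Q_{n-1}}(Q_n)$, where each $Q_{j+1}$ is a child of $Q_j$. These compositions are univalent on the unit disc concentric with $Q_n$, so they have uniformly bounded distortion on $Q_n$. This gives the condition on areas. The real parts $m_j$ of the centers satisfy $m_{j+1}\ge e^{m_j}/2$, which gives the condition on diameters. Every piece meets $K_0$, so $\bigcap E_n\subset K_0\cap Q_0$. Locally $\I$ is the product of $K_0$ with a disc, and $Q_0$ can be taken arbitrarily far to the right. So $\I$ has dimension four in every neighborhood of $p$. \qed

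\section{Proof of Theorems \ref{main}, \ref{structure} and \ref{saturation}}

\subsection{Proof of Theorem \ref{structure}}

In a tree, a closed chain crosses each corner equally often in both directions. So closed chains in a block would have multiplier one, and every block would have an exit by Lemma \ref{multiplier}. Following exits would give a closed chain crossing a saddle-node in one direction only. Hence the graph is not a tree.

Suppose that $\I$ is not a neighborhood of $p$. Its boundary $\partial\I$ is closed, invariant and nowhere dense. Since $V$ is normal, $p$ has arbitrarily small connected punctured neighborhoods. Each meets both $\I$ and its complement, and hence meets $\partial\I$. So $\partial\I$ is exotic. If one of its blocks has no exit, Proposition \ref{cusp} gives case (2). Otherwise Proposition \ref{cycle} gives case (3). \qed

\subsection{Proof of Theorem \ref{main}}

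We may assume that $\I$ is exotic. In case (2) of Theorem \ref{structure}, take the component of a fiber given by Proposition \ref{cusp}(2). In case (3) the hypersurface is part of the statement. \qed

\subsection{Proof of Theorem \ref{saturation}}

We may take the discs open and everywhere transverse to $\F$. The complement $\I$ of their saturation is closed and invariant, and contains no separatrix. There are no nodal separators. Cases (1) and (2) of Theorem \ref{structure} are impossible because $\F$ has a separatrix, and case (3) is excluded by hypothesis. So $\I$ does not accumulate at $p$. \qed

\section{Examples}\label{examples}

\subsection{Cusp type}

A punctured neighborhood of a Hilbert modular cusp \cite{Hirzebruch} is the quotient of a set $\{\im z_1\im z_2>c\}\subset\mathbb H^2$ by a lattice of real translations and a map $(z_1,z_2)\mapsto(\varepsilon z_1,\varepsilon^{-1}z_2)$, $\varepsilon>1$. In the charts of its resolution, $2\pi iz_1=a\log x+b\log y$ with $a,b>0$. So the foliation $dz_1=0$ is of cusp type, with $\Theta=\log\im z_1$ modulo $\log\varepsilon$.

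\subsection{No separatrix and no invariant hypersurface}

We use plumbing, as in \cite{Camacho}. Let $\alpha+1/\alpha=5$. On the line bundle of degree $-5$ over $\mathbb P^1$, take the foliation of a logarithmic connection with four poles, at which the zero section has indices $-\alpha,-1/\alpha,i,-i$. Plumb two copies in linearizing coordinates, matching each point of index $\lambda$ on the first with the point of index $1/\lambda$ on the second. The intersection matrix $\left(\begin{smallmatrix}-5&4\\4&-5\end{smallmatrix}\right)$ is negative definite, so the two curves contract to a normal point $p$ \cite{Grauert}. There are no separatrices and no nodes.

On a fiber of the first bundle, the translations in $\Lambda=2\pi(\ZZ+i\ZZ)$ are realized by holonomy in a half-plane. Closed chains realize affine maps with linear parts $\alpha^2$ and $i\alpha$ in sectors. Conjugating by the first of these, and then by $\Lambda$, we realize the dense group of translations $\Lambda+\alpha^2\Lambda$ in the half-plane.

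Suppose that there is an invariant hypersurface at $p$ of class $C^1$. It has measure zero, so it is tangent to the leaves, and holonomy carries its local sheets to local sheets. By Lemma \ref{support}, applied to its closure, these sheets cut the fiber in arcs arbitrarily far in the half-plane. Move such an arc into the sector of the second affine map, apply this map, and translate back. We can make the new arc cross the original one transversely, which contradicts injectivity.

So Theorem \ref{main} fails here for $\I=V$. By that theorem, every closed invariant set accumulating at $p$ is a neighborhood of $p$.

\subsection{No analytic hypersurface}\label{bouquet}

On $\CC\times\mathbb P^1$, consider the foliation $x^2dy+y(1+3x)\,dx=0$, with first integral
\[
\Phi(x,y)=-yx^3e^{-1/x}.
\]
It has saddle-nodes at $(0,0)$ and $(0,\infty)$. Put $f(x)=\Phi(x,1)$. Near the disc $\{x=0,\ |y-1|\le1/2\}$, let $\xi$ be the holomorphic first integral with $\xi(x,1)=x$. Then $\Phi=f(\xi)$ there. Take the germ of the surface along the curve
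\[
\{x=0,\ |y-1|>1/4\}\cup\{y=0,\ |x|<1/2\},
\]
which includes $(0,\infty)$. Glue it to itself along the annuli $\{y=0,\ 1/4<|x|<1/2\}$ and $\{x=0,\ 1/4<|y-1|<1/2\}$, identifying the coordinates $(x,\Phi)$ near the first with $(y-1,\xi)$ near the second.

We get a foliated surface along a rational curve with one double point. The indices of its local branches are $0,0,-3$, so its self-intersection is $-3+2=-1$. It therefore contracts to a normal point $p$. Blowing up the double point gives a resolution without nodes or dicritical components. The only separatrix is $\{y=\infty\}$.

For small $r>0$, let $J_r$ be the set of $x\ne0$ with $|f^j(x)|\le r$ for all $j\ge0$. For $0<|\xi|\le r$ we have $\xi\in J_r\Leftrightarrow f(\xi)\in J_r$. So the condition $\Phi\in J_r$ is compatible with the gluing. Together with $p$, it defines a closed invariant set $\I_r$ which meets the separatrix only at $p$.

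Put $\tau(w)=e^w+3w$, and let $X$ be the inverse branch \eqref{branch}. Then $f(e^{-w})=e^{-\tau(w)-i\pi}$. Apply the first part of Lemma \ref{hair} with all $F_j$ equal to $F(w)=X(w-i\pi)$. We get a curve $\gamma$ with $e^{-\gamma(t)}\in J_r$ for large $t$. So $\I_r$ is exotic, and the conclusion of Theorem \ref{saturation} fails for a small disc. The closure of any invariant hypersurface at $p$ inside $\I_r$ falls under case (3) of Theorem \ref{structure}, so no such hypersurface is closed in a punctured neighborhood.

Non-analyticity of hairs in the exponential family is studied in \cite{CHW}. We give a direct proof for the map needed here.

\begin{prop}
For small $r$, the set $J_r$ contains no real analytic arc. Hence $\I_r$ contains no piece of real analytic hypersurface.
\end{prop}

\begin{proof}
For $x\in J_r$ write $f^j(x)=e^{-w_j}$ with $|\im w_j|\le\pi$. As $\re w_j$ is large and $\re w_{j+1}>0$, we have $|\im w_j|<2$. Moreover $w_{j+1}=\tau(w_j)+ic_j$, where $c_j$ is an odd multiple of $\pi$, locally constant in $x$. Taking imaginary parts gives
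\begin{equation}\label{imag}
|\im w_j|\asymp|c_j|e^{-\re w_j}.
\end{equation}
The map $\tau$ is injective far to the right in the strip $|\im w|<2$. So $w_j=X(w_{j+1}-ic_j)$, and we may assume $|X'|\le1/2$.

Suppose that $w_0(s)$, with $s$ real, describes a regular analytic arc. The distance between the points $w_j(s)$ for two different parameters tends to infinity. So for some parameter, say $s=0$, we have $\rho_j=\re w_j(0)\to\infty$ along a subsequence. The map $w_j\mapsto w_0$ is univalent on $\DD(w_j(0),\rho_j/2)$, and its derivative tends to zero. By Koebe's distortion theorem, there are real numbers $\epsilon_j\to0$ such that the holomorphic extensions $W_j(z)=w_j(\epsilon_jz)$ satisfy $W_j(z)-W_j(0)\to e^{i\theta}z$, locally uniformly on $\CC$ along a further subsequence.

For real $z$ the imaginary parts are bounded, so $e^{i\theta}=\pm1$. Changing the sign of $\epsilon_j$, we assume $e^{i\theta}=1$. By \eqref{imag}, $\limsup|\im W_j(0)|\le Ce^{z}$ for every real $z$. Hence $W_j(z)=\rho_j+z+o(1)$.

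Put $V_j=\tau\circ W_j+ic_j$ and $\Psi_j(z)=V_j(z)-\overline{V_j(\bar z)}$. The functions $\Psi_j$ are holomorphic. They are $O(e^{\rho_j})$ on compact sets, because $c_j=O(e^{\rho_j})$. For real $z$ we have $|\Psi_j(z)|=2|\im w_{j+1}(\epsilon_jz)|\le4$, and \eqref{imag} gives
\[
\log|\Psi_j(z)|=\log|c_{j+1}|-e^{\rho_j}(e^z+o(1)).
\]
Since $z$ can be arbitrarily negative and $|c_{j+1}|\ge\pi$, we get $\log|c_{j+1}|=o(e^{\rho_j})$.

So the subharmonic functions $e^{-\rho_j}\log|\Psi_j|$ are at most $o(1)$ on compact sets, and tend to $-e^z$ locally uniformly on $\RR$. Let $h_N$ be the harmonic measure at $0$ of $[1,2]$ in $\DD(0,N)\setminus[1,2]$. The maximum principle gives $-1\le-e\,h_N$. This is false for large $N$, since $h_N\to1$.

Finally, an analytic hypersurface in $\I_r$ would contain an analytic arc transverse to the leaves. Its image under $\Phi$ would be an analytic arc in $J_r$.
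\end{proof}

\section{Local minimal sets}

For trees, the local minimal sets are the separatrices and the nodal separators \cite[Section 4]{CR}. We state the general result in terms of germs.

\begin{defn}
An \emph{invariant germ} is the germ at $p$ of a set which accumulates at $p$ and is closed and invariant in some neighborhood of $p$. It is \emph{minimal} if it contains no other invariant germ.
\end{defn}

\begin{thm}\label{minimal}
Suppose that there is no saddle-node cycle. Then every invariant germ contains a minimal one, and a minimal germ is one of the following:
\begin{enumerate}
\item a separatrix or a nodal separator;
\item the closure of a fiber of $\Theta$, for a foliation of cusp type;
\item the whole germ $(V,p)$.
\end{enumerate}
If there is a saddle-node cycle, any other minimal germ is nowhere dense and has Hausdorff dimension four.
\end{thm}

\begin{proof}
The germs in (1) are minimal, since their leaves are dense in them. Those in (2), with $\Theta$ as in Proposition \ref{cusp}, are minimal by that proposition. Without saddle-node cycles, Theorem \ref{structure} shows that every invariant germ other than $(V,p)$ contains one of these. If there is no such germ, then $(V,p)$ is minimal. In general, a minimal germ outside the list falls under case (3) of Theorem \ref{structure}, and equals its boundary by minimality.
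\end{proof}

\begin{rem}
With saddle-node cycles, an invariant germ need not contain a minimal one. Let $\mathcal M$ be an invariant germ inside the set $\I_r$ of Section \ref{bouquet}, and let $K$ be its trace on $\{y=1\}$. By Lemma \ref{support}, $K$ has points $w$ of arbitrarily large real part. The map $F$ is a transition from this transversal to itself. So \eqref{dense} holds as in Lemma \ref{coarse}, and $\gamma(t)\in K$ for large $t$. Hence $\mathcal M\cap\I_{r'}$ is an invariant germ for every $r'<r$. If $r'<e^{-\re w}$, its trace omits the points $F(w+2\pi in)$ of $K$, so it is strictly smaller than $\mathcal M$. We do not know whether the last possibility in Theorem \ref{minimal} occurs for other foliations.
\end{rem}

\end{document}
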